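\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{para}[theo]{}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tSp}{\widetilde{\operatorname{Sp}}}
\newcommand{\tO}{\widetilde{\operatorname{O}}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\eps}{\varepsilon}

\title[Fibers and monodromy of generalized Kummer fibrations]{Smooth Fibers and Monodromy Groups of Generalized Kummer Fibrations}
\author{Claude}
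\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wieneck computed the polarization type of a Lagrangian fibration of generalized Kummer type. We determine the polarized family of general fibers itself, and its integral monodromy group, for every such fibration in every dimension. The family always comes from a complete linear system on an abelian surface. The monodromy group is a symmetric group or an explicit congruence subgroup. For a general fibration, with one exception in dimension six, it is the full group fixing the kernel of the polarization and, for even divisibility, a theta characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the smooth fibers of a Lagrangian fibration $f:X\to\PP^n$, where $X$ is a manifold of generalized Kummer type of dimension $2n\ge4$, not necessarily projective.

A smooth fiber $F$ is an abelian variety with a canonical primitive polarization. This is an alternating form $\langle\cdot,\cdot\rangle$ on $V=H_1(F,\Z)$. Let $d$ be the divisibility of $\lambda=c_1(f^*\mathcal O(1))$ in $H^2(X,\Z)$. B.~Wieneck \cite[Thm.~1.1]{Wie} proved that $d^2$ divides $n+1$ and that the polarization has type
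\begin{equation}\label{type}
\Big(1,\dots,1,d,\frac{n+1}{d}\Big).
\end{equation}
So the fibers define a map to the moduli space $\Sp(V)\backslash\mathbb H_n$. The formula does not say which abelian varieties occur, nor to which covers of the moduli space this map lifts. The second question asks for the \emph{monodromy group} $G(f)\subset\Sp(V)$, the image of the fundamental group of the set of regular values.

We answer both questions for every $f$. For a curve $C$ on an abelian surface $S$, smooth or of compact type, put $K(C)=\ker(\Jac(C)\to S)$, with the restriction of the principal polarization. These varieties were studied by O.~Debarre \cite{Deb}.

\begin{theo}[Theorem \ref{fibers}]\label{introA}
There are a polarized abelian surface $(S,L)$ of type $(d,\frac{n+1}{d})$ and an isomorphism $\PP^n\cong|L|$ with the following property. Over a dense Zariski open set, the fibers of $f$ and the varieties $K(C)$, $C\in|L|$, define the same polarized variation of integral Hodge structure.
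\end{theo}

This refines \eqref{type}, which is the type of $K(C)$. To describe $G(f)$, let $V^\vee\subset V_\Q$ be the dual lattice and put
$$\tSp(V)[m]=\{g\in\Sp(V)\mid (g-1)V^\vee\subset mV\},\qquad \tSp(V)=\tSp(V)[1].$$
A \emph{quadratic refinement} is a map $q:V\to\F_2$ with $q(x+y)=q(x)+q(y)+\langle x,y\rangle$. It defines the group
$$\tO(V,q)=\{g\in\tSp(V)\mid q(gx-x)\equiv\langle x,gx-x\rangle \bmod 2\ \text{ for all }x\in V^\vee\}.$$
Degrees of curves on $S$ are taken with respect to $L$.

\begin{theo}[Theorem \ref{main}]\label{introB}
Let $f$ and $(S,L)$ be as above.
\begin{enumerate}
\item Suppose that $S$ contains no elliptic curve of degree at most two and that $(n,d)\neq(3,2)$. Then
$$G(f)=\begin{cases}\tSp(V)&\text{if $d$ is odd},\\ \tO(V,q)&\text{if $d$ is even}.\end{cases}$$
Here $q$ vanishes on the radical of $V/2V$ and has Arf invariant $\frac{n+1}{4}$ modulo $2$.
\item If $S$ contains an elliptic curve of degree one, then $f$ is isotrivial and $G(f)$ is the symmetric group $\mathfrak S_{n+1}$.
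\item In all other cases $G(f)$ is the congruence subgroup given explicitly in Proposition \ref{biell} or Proposition \ref{except}.
\end{enumerate}
In particular $G(f)$ has finite index in $\Sp(V)$ whenever $f$ is not isotrivial.
\end{theo}

The condition on $S$ in (i) holds if $\NS(X)\cap\lambda^\perp=\Z\lambda$, hence for a very general member of each deformation class of fibrations.

The closest earlier result is due to Y.-J.~Kim \cite[Thm.~1.1]{Kim}. He showed that the kernel of the polarization is a constant group scheme, which is the inclusion $G(f)\subset\tSp(V)$. We see that for a very general $f$ this is an equality exactly when $d$ is odd. E.~Varvak \cite{Va1,Va2} studied the irreducibility of the rational monodromy representation and the Mumford--Tate group of the fibers. Theorem \ref{introA} is modelled on E.~Markman's description of $K3^{[n]}$ type fibrations as Tate--Shafarevich twists \cite{Ma2}, and its proof uses Wieneck's classification of the deformation classes. For Theorem \ref{introB} we use W.~Janssen's theory of vanishing lattices \cite{Jan}, as A.~Beauville \cite{Bea} did for hypersurfaces and D.~Baraglia \cite{Bar} for Hitchin systems. When reducible curves occur in codimension one, we combine it with an arithmeticity criterion and a $p$-adic computation.

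Our arguments depend on the deformation type of $X$. They do not decide whether a non-principal polarization on a Lagrangian fibration of an arbitrary hyperk\"ahler manifold must have the shape \eqref{type}.

\medskip
\textbf{Structure of the paper.} Section \ref{groups} contains the group theory. Theorem \ref{introA} is proved in section \ref{bm}. Section \ref{curves} describes the singular members of $|L|$. The monodromy of $|L|$ is computed in sections \ref{ordinary} and \ref{special}, and section \ref{final} returns to Lagrangian fibrations.

\section{Groups generated by transvections}\label{groups}

Let $V$ be a primitive nondegenerate sublattice of rank $2n\ge4$ in a unimodular alternating lattice $H$. The projection $H\to V^\vee$ is onto. Extension by the identity on $V^\perp$ therefore gives
$$\tSp(V)=\{g\in\Sp(H)\mid (g-1)H\subset V\}.$$
In these terms $\tSp(V)[m]$ is the kernel of the action on $H/mH$, and $\tO(V,q)$ is the stabilizer of any quadratic refinement on $H$ extending $q$. We write $T_v(x)=x+\langle x,v\rangle v$, or $T_v=1+v\otimes v$. A bar denotes reduction modulo $2$, and $N$ is the radical of $\bar V$.

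\begin{para}\textbf{Vanishing lattices.}
For $\Delta\subset V$ let $G_\Delta$ be the group generated by the $T_\delta$, $\delta\in\Delta$. The pair $(V,\Delta)$ is a \emph{vanishing lattice} if $\Delta$ generates $V$, is a single $G_\Delta$-orbit, and contains two vectors with pairing $1$.
\end{para}

\begin{theo}[\textsc{Janssen}, {\cite[Thm.~2.5 and \S4]{Jan}}]\label{janssen}
Let $(V,\Delta)$ be a vanishing lattice. Then $G_\Delta$ contains $\tSp(V)[2]$, and one of the following holds.
\begin{itemize}
\item[(Sp)] $\bar\Delta=\bar V\setminus N$.
\item[(O)] $\bar\Delta=\{v\in\bar V\setminus N\mid q(v)=1\}$ for a quadratic refinement $q$.
\item[(A)] There is a form preserving surjection from $\bar V$ onto the space of even subsets of a finite set, or onto its quotient by the full set, and $\bar\Delta$ is the preimage of the classes of two-element subsets.
\end{itemize}
\end{theo}

In (A), the pairing of two subsets is the parity of their intersection.

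\begin{lem}\label{generate}
In case {\rm(Sp)} with $\dim\bar V/N\ge4$ we have $G_\Delta=\tSp(V)$. In case {\rm(O)} with $q|_N=0$ and $\dim\bar V/N\ge6$ we have $G_\Delta=\tO(V,q)$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the group on the right. It contains $G_\Delta$, and by Theorem \ref{janssen} it suffices to compare the images in $\Sp(\bar H)$. Write $\bar V=W\oplus N$. The group $\Gamma$ fixes $\bar V^\perp\supset N$ pointwise. So it acts on $\bar V$ through the semidirect product of $\operatorname{Hom}(W,N)$ with $\Sp(W)$, respectively $\operatorname{O}(W)$. The $T_w$ with $w\in\bar\Delta\cap W$ generate the second factor. For $v\in N$ the element $U_{w,v}=T_{w+v}T_w$ acts on $\bar V$ by $x\mapsto x+\langle x,w\rangle v$. These elements generate the first factor.

An element of $\Gamma$ acting trivially on $\bar V$ acts on $\bar H$ as $1+A$, with $A\in N\otimes N$ symmetric. In case (O) the tensor $A$ is alternating. If $\langle w,w'\rangle=1$, the commutator of $U_{w,v}$ and $U_{w',v'}$ is $1+v\otimes v'+v'\otimes v$. This gives all alternating tensors.

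In case (Sp) we also need $T_v$ for $0\ne v\in N$. Choose independent orthogonal vectors $a,b\in W$. The transvections of the seven nonzero vectors in the span of $a,b,v$ commute and have product $1$. Six of these vectors lie in $\bar\Delta$, and the seventh is $v$.
\end{proof}

\begin{para}\textbf{Powers of transvections.}
Let $p$ be a prime and $j\ge1$. The map $1+p^jA\mapsto A$ embeds $\tSp(V)[p^j]/\tSp(V)[p^{j+1}]$ in the space $\mathfrak s$ of symmetric tensors in $(V/pV)^{\otimes2}$. It sends $T_v^{p^j}$ to $v\otimes v$. The dual of $\mathfrak s$ is the space of quadratic forms on $V/pV$. For a subgroup $G\subset\tSp(V)$ let $\mathfrak g_j\subset\mathfrak s$ be the image of $G\cap\tSp(V)[p^j]$.
\end{para}

\begin{lem}\label{local}
Let $G$ be generated by elements $T_{\delta_i}^{k_i}$ with $\delta_i\in V$ and $k_i\in\{1,p\}$. Let $j_0\ge1$ and assume the following.
\begin{enumerate}
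\item The group $G^+$ generated by the $T_{\delta_i}$ contains $\tSp(V)[p]$.
\item $G$ contains nontrivial powers of $T_v$ and $T_w$ for some linearly independent $v,w$ with $\langle v,w\rangle=0$.
\item $\mathfrak g_j=\mathfrak s$ for all $j\ge j_0$.
\end{enumerate}
Then $G$ contains $\tSp(V)[p^{j_0}]$.
\end{lem}

\begin{proof}
The groups $G$ and $G^+$ have the same Zariski closure, so $G$ is Zariski dense. A Zariski dense subgroup of $\Sp(V)$ satisfying (ii) has finite index. This is the criterion of \cite[Thm.~1.2]{SiV} in the form given in \cite{BDN}. By the congruence subgroup property \cite{BMS}, $G$ is the intersection of $\Sp(V)$ with the closure of $G$ in $\prod_\ell\Sp(V\otimes\Z_\ell)$.

This closure contains all $\widehat\Z$-powers of the generators. It is therefore the product of the $\ell$-adic closures $G_\ell$. Let $g\in\tSp(V)[p^{j_0}]$. For $\ell\neq p$ we have $g\in G^+\subset G_\ell$. Successive approximation using (iii) gives $g\in G_p$. Hence $g\in G$.
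\end{proof}

\section{Comparison with Beauville--Mukai systems}\label{bm}

Let $(S_t,L)$, $t\in\mathbb H_2$, be the universal family of polarized abelian surfaces of type $(d,\frac{n+1}d)$ over the Siegel space. We identify the cohomology groups of all $S_t$. Fix $s>0$ prime to $d$ and put $v=(0,L,s)$. For a generic ample class $h$ on $S_t$, let $K_{t,h}$ be the Albanese fiber of the moduli space of $h$-stable sheaves with Mukai vector $v$.

By \cite{Yos}, $K_{t,h}$ is of generalized Kummer type and Mukai's homomorphism identifies $v^\perp$ with $H^2(K_{t,h},\Z)$. The support map $K_{t,h}\to|L|$ is a Lagrangian fibration, the \emph{Beauville--Mukai system}. Its isotropic class is $\alpha=(0,0,1)$, and its fiber over a smooth curve $C$ is a torsor under $K(C)$, see \cite[\S6]{Wie}. The same holds for a general $C$ when $C$ is of compact type, since a stable sheaf is then a line bundle.

\begin{lem}\label{transport}
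The identity of $v^\perp$ is a parallel transport operator between any two of the manifolds $K_{t,h}$.
\end{lem}

\begin{proof}
Let $\mathcal D_t$ be the finite set of classes $D\in\NS(S_t)$, not proportional to $L$, with $D^2\ge0$ and $0<D\cdot L<L^2$. For $t'$ near $t$ we have $\mathcal D_{t'}\subset\mathcal D_t$. The walls for stability are among the hyperplanes $(jL-sD)^\perp$ with $D\in\mathcal D_t$ and $j\in\Z$, and we may assume that $h$ lies on none of these. The marked deformation class of $K_{t,h}$ does not change if $h$ moves in its chamber. By the existence of relative moduli spaces \cite{Yos}, it also does not change if $t$ moves slightly in the Hodge locus of $h$.

First move $t$ in this locus until $\rho(S_t)\ge3$. Then move $h$ so that $\Q L+\Q h$ contains no element of $\mathcal D_t$. Then move $t$ to a general point of the new Hodge locus. There $\mathcal D_t=\emptyset$, so we may replace $h$ by $L$. Finally, the set of $t$ with $\mathcal D_t=\emptyset$ is the complement of a locally finite union of divisors, hence connected.
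\end{proof}

\begin{theo}\label{fibers}
Let $f:X\to\PP^n$ be a Lagrangian fibration of generalized Kummer type with divisibility $d$. There are a polarized abelian surface $(S,L)$ of type $(d,\frac{n+1}d)$, a Hodge isometry
$$\lambda^\perp/\Z\lambda\ \cong\ L^\perp\subset H^2(S,\Z),$$
and an isomorphism $\PP^n\cong|L|$ which identifies, over a dense Zariski open set, the polarized variations of integral Hodge structure $H_1(F,\Z)$ and $H_1(K(C),\Z)$.
\end{theo}

\begin{proof}
By \cite[proof of Thm.~7.1]{Wie}, $f$ is deformation equivalent to a Beauville--Mukai system for a suitable $s$. We obtain a parallel transport operator $P:H^2(X,\Z)\to v^\perp$ with $P(\lambda)=\alpha$. Inside $v^\perp$ we have $\alpha^\perp/\Z\alpha=L^\perp$. The symplectic form $\sigma_X$ thus gives a point in the period domain of $L^\perp$. It moves continuously during the deformation, so it lies in the connected component parametrized by $\mathbb H_2$. Let $S=S_t$ be the corresponding surface and $Y=K_{t,h}$. By Lemma \ref{transport}, $P$ is a parallel transport operator from $X$ to $Y$. By construction $P(\sigma_X+u\lambda)\in\C\sigma_Y$ for some $u\in\C$.

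Let $\omega$ be the Fubini--Study form. The form $\sigma_X+uf^*\omega$ is holomorphic symplectic for a new complex structure $X_u$. The map $f$ stays holomorphic, and the complex structures of the base and of the smooth fibers are unchanged \cite{Ver}. All members of this family are K\"ahler \cite{SoV}. We may therefore replace $X$ by $X_u$ and assume that $P$ is a Hodge isometry.

By the Torelli theorem \cite[Thms.~1.3 and 1.6]{Ma1} we can write $P=w\circ\varphi_*$. Here $\varphi:X\dashrightarrow Y$ is birational, and $w$ is a product of reflections in prime exceptional divisors. Both $\varphi_*\lambda$ and $\alpha$ pair nonnegatively with all these divisors. An orbit of the reflection group meets the closed fundamental chamber at most once, so $\varphi_*\lambda=\alpha$. Hence $\varphi$ covers an isomorphism $\PP^n\cong|L|$. Abelian varieties contain no rational curves, so $\varphi$ is an isomorphism over a dense open set. It respects the primitive polarizations, because the monodromy invariant part of $H^2(F,\Q)$ has rank one, see \cite[\S3]{Kim}.
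\end{proof}

\begin{rem}
Every $(S,L)$ occurs for every $s$. So the polarized families of fibers cannot separate two deformation classes of fibrations with the same divisibility.
\end{rem}

\section{Singular curves on abelian surfaces}\label{curves}

From now on $(S,L)$ is any polarized abelian surface of type $(d,\frac{n+1}{d})$ with $n\ge2$. For a general $C\in|L|$ put
$$H=H_1(C,\Z),\qquad V=\ker\big(H\to H_1(S,\Z)\big)=H_1(K(C),\Z).$$
The monodromy group $G\subset\Sp(H)$ of $|L|$ lies in $\tSp(V)$.

\begin{defin}\label{kinds}
We call $(S,L)$
\begin{enumerate}
\item \emph{split} if $S$ contains an elliptic curve of degree one;
\item \emph{exceptional} if $L\equiv2\Theta$ for a principal polarization $\Theta$, or if $S=\{x\in E^3\mid x_1+x_2+x_3=0\}$ for an elliptic curve $E$ and $L\equiv\sum_i\{x_i=0\}$;
\item \emph{bielliptic} if it is neither split nor exceptional and contains an elliptic curve of degree two;
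\item \emph{ordinary} otherwise.
\end{enumerate}
\end{defin}

In the bielliptic case the elliptic curve of degree two is unique up to translation. Indeed, for two such classes $E_1\neq E_2$ the Hodge index theorem gives $2(E_1\cdot E_2)L^2\le16$. Hence $E_1\cdot E_2=1$ and $n\le3$. For $n=3$ we get $L\equiv2(E_1+E_2)$. For $n=2$ the class $L-E_1-E_2$ is the graph of an isomorphism $E_1\cong E_2$. Both surfaces are exceptional.

Until section \ref{final} we assume that $(S,L)$ is not split. Then $|L|$ is base point free \cite[\S4.1, \S10.1]{BL}, and $C$ is smooth of genus $n+2$. By the Hodge index theorem every curve has degree at least two, and $A\cdot B\ge2$ for every decomposition $L\equiv A+B$ into nonzero effective divisors.

\begin{lem}\label{disc}
Let $C_0$ be a general point of a divisor of singular curves in $|L|$. Then $C_0$ is nodal, and its dual graph is a cycle of some length $k\ge1$. If $k\ge2$, then either $C_0$ is a sum of two translates of a principal polarization, or at least $k-1$ of its components are elliptic curves of degree two.
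\end{lem}

\begin{proof}
Let $C_1,\dots,C_k$ be the reduced components and $g_i$ their geometric genera. The translates of the members of the divisor form a family of dimension $n+1$. A family of integral curves of geometric genus $g$ on $S$ has dimension at most $h^0(\omega(-Z))$, where $\omega$ is the canonical bundle of the normalization of a general member and $Z$ is the ramification divisor of its map to $S$ \cite[\S2]{DS}. This number is at most $g$, with equality only if $Z=0$. Hence $\sum g_i\ge n+1$.

Suppose $C_0=C_{\rm red}+D$ with $D\ne0$. As $C_{\rm red}$ is ample, the even number $L^2-C_{\rm red}^2=D\cdot L+D\cdot C_{\rm red}$ is at least $4$. Then $\sum g_i\le p_a(C_{\rm red})\le n$, a contradiction. So $C_0$ is reduced.

Let $e$ be its total delta invariant, so that $n+2=\sum g_i+e-k+1$. We have $e\ge k$. This is clear for $k=1$, and otherwise $e\ge\frac12\sum C_i\cdot(L-C_i)\ge k$. Thus $e=k$ and $\sum g_i=n+1$. The second equality shows that the components are immersed and can be translated independently. For $k=1$ we get a single node. For $k\ge2$ the components are smooth, $C_0$ is nodal, and each component meets the rest in two points. So the graph is a cycle. If two components are not elliptic, they meet in at least two points by the Hodge index theorem. Then $k=2$, and the equality case gives $C_1\equiv C_2$ and $C_1^2=2$.
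\end{proof}

\begin{para}\textbf{Pencils.}\label{pencils}
Take a general pencil in $|L|$ and blow up its $2n+2$ base points. The $k$ nodes of a singular fiber have homologous nonseparating vanishing cycles, of class $\pm\delta$. The local monodromy is $T_\delta^k$, up to the sign convention. We call the $G$-conjugates of $\pm\delta$ the \emph{vanishing cycles of exponent $k$}. We use three standard facts, see \cite{AGV} for the local theory.
\begin{itemize}
\item[(a)] The local monodromies generate $G$, and the vanishing cycles generate $V$.
\item[(b)] Let $C_0\in|L|$ be reduced. A general pencil passing near $C_0$ morsifies its singular points. So each of them has a distinguished basis consisting of vanishing cycles of $|L|$.
\item[(c)] The pencil deforms with $(S,L)$. Suppose that $L$ is not of type $(2,2)$. A nearby surface of Picard number one is ordinary, so all its exponents are $1$. Its monodromy group is therefore the group $G^+$ generated by the $T_\delta$ of the original pencil.
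\end{itemize}
\end{para}

\section{Ordinary surfaces}\label{ordinary}

Let $(S,L)$ be ordinary and let $\Delta$ be the set of vanishing cycles. By Lemma \ref{disc} we have $G=G_\Delta$. By \ref{pencils}(c) we may assume that $\rho(S)=1$. Note that $d=1$ if $n\le3$.

\begin{lem}\label{triple}
For $n\ge4$ some reduced member of $|L|$ has a point of multiplicity at least three.
\end{lem}

\begin{proof}
We are free to translate $L$. If $d\ge3$, take $d$ distinct translates of a curve of class $L/d$, three of them through one point. If $d=2$, the class $L/2$ moves in a pencil, which has a singular member by a count of Euler numbers. Add another translate through the singular point.

If $d=1$, all members are integral. Take $L$ symmetric. One eigenspace of $-1$ on $H^0(L)$ has dimension at least $3$. As $L$ is not divisible by two, $-1$ acts with both signs on the fibers of $L$ over $S[2]$. So at some $x\in S[2]$ the sections in this eigenspace are odd functions. One of them has vanishing differential at $x$.
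\end{proof}

\begin{lem}\label{isvl}
$(V,\Delta)$ is a vanishing lattice.
\end{lem}

\begin{proof}
An isolated singularity other than a node has two vanishing cycles $\delta,\delta'$ with pairing $1$, and then $\delta$ is conjugate to $-\delta$. So we must find such a singularity and show that all vanishing cycles are conjugate up to sign. For $n\ge4$ the bundle $L$ is very ample \cite{Rei}, so the discriminant is irreducible, and Lemma \ref{triple} gives the singularity.

For $n\le3$ all members are integral. The set $I\subset S\times|L|$ of pairs $(x,C_0)$ with $C_0$ singular at $x$ is finite over $|L|$. It is the zero locus of a section of the ample rank three bundle $J^1L\boxtimes\mathcal O(1)$. So it has pure dimension $n-1$ and is connected \cite[Thm.~7.1.1]{Laz}. The vanishing cycles of an isolated singularity are conjugate up to sign under its monodromy group \cite[\S3]{AGV}. By \ref{pencils}(b), two components of $I$ which meet therefore give conjugate vanishing cycles. Finally, the Hessian determinant is a section of the ample bundle $L^2\boxtimes\mathcal O(2)$ on $I$. At a zero of it the singularity is not a node.
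\end{proof}

\begin{lem}\label{spin}
A quadratic refinement $q$ with $q(\Delta)=1$ exists if and only if $d$ is even. It is then unique, vanishes on $N$, and has Arf invariant $\frac{n+1}4$.
\end{lem}

\begin{proof}
Uniqueness holds because $\Delta$ generates $V$. Suppose that $q$ exists and extend it to $H$. Let $\widehat S\to\PP^1$ be the blown up pencil, with exceptional curves $e_i$. The condition $q(\Delta)=1$ says that the corresponding spin structure on a fiber extends to $\widehat S\setminus C$ \cite{Sti}. Hence $w_2(\widehat S)=\sum e_i$ is a multiple of $[C]=L-\sum e_i$ modulo $2$. So $L$ is divisible by two.

Conversely let $L=M^2$. The theta characteristic $M|_C$ defines a $G$-invariant quadratic refinement $q$ on $H$. Invariance under $T_\delta$ means $q(\delta)=1$. For each two-torsion line bundle $\xi$ on $S$, Kodaira vanishing gives
$$h^0\big((M\otimes\xi)|_C\big)=h^0(M\otimes\xi)=\frac{n+1}{4}.$$
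By \cite{Mum}, $q$ has this Arf invariant and vanishes on the image $\bar V^\perp$ of $H^1(S,\F_2)$. In particular $\bar V^\perp=N$, and the form induced on $\bar V/N$ has the same Arf invariant.
\end{proof}

\begin{lem}\label{notA}
For $n\ge4$, case {\rm(A)} of Theorem \ref{janssen} does not occur.
\end{lem}

\begin{proof}
Let $x\in C_0$ be as in Lemma \ref{triple}. The singularity is of type $D_k$ or deforms to $E_6$. So $\Delta$ contains a Dynkin diagram of one of these types. Let $a_0$ be the trivalent vertex and $a_1,a_2,a_3$ its neighbours.

In case (A) these give two-element subsets. The last three are pairwise equal or disjoint, and each meets the first in one point. So two of them coincide, say $\bar a_1+\bar a_2\in N$. This is impossible for $E_6$, whose form is nondegenerate modulo $2$. For $D_k$ it forces $a_1$ and $a_2$ to be terminal vertices. Their sum is then represented modulo $2$ by a boundary circle $c$ of the Milnor fiber. In coordinates in which $C_0$ is $u^2w+w^{k-1}=0$, the circle $c$ belongs to the branch $w=0$. This branch meets the union of the other branches with multiplicity two.

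If $\bar c=0$ in $\bar H$, then $c$ separates $C$. So $C_0=A+B$ with $A\cdot B=2$. The Hodge index theorem excludes this on an ordinary surface.

Otherwise $\bar c\in\bar V^\perp$ is dual to the restriction of a connected \'etale double cover $\pi:S'\to S$. This cover is trivial over $C\setminus c$. It is therefore trivial over the partial normalization of $C_0$ which separates the branch $w=0$ from the others. The two sheets give $\pi^*C_0=A+A'$. The curves $A$ and $A'$ meet only in the two points over $x$, so $A\cdot A'\le4$. But they are translates of each other, so
$$A\cdot A'=\tfrac14(\pi^*L)^2=n+1\ge5.\qedhere$$
\end{proof}

\begin{prop}\label{ord}
If $(S,L)$ is ordinary, then $G=\tSp(V)$ for odd $d$, and $G=\tO(V,q)$ for even $d$, with $q$ as in Lemma \ref{spin}.
\end{prop}

\begin{proof}
Let $d$ be even. Then $n\ge7$ and $\dim\bar V/N=2n-4$. Lemmas \ref{spin} and \ref{notA} leave only case (O).

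Let $d$ be odd. Then $\dim\bar V/N\ge4$, and Lemma \ref{spin} excludes (O). For $n\ge4$ we are in case (Sp) by Lemma \ref{notA}. For $n\le3$ we have $\dim\bar V/N=4$, so the finite set in (A) has five or six elements. On the space of even subsets, half the cardinality would be a quadratic refinement forbidden by Lemma \ref{spin}. There remains the space of even subsets of six elements modulo the full set. All its nonzero vectors are classes of two-element subsets, so this is again case (Sp).

In both cases Lemma \ref{generate} finishes the proof.
\end{proof}

\section{Bielliptic and exceptional surfaces}\label{special}

\begin{para}\textbf{The bielliptic case.}
Let $E$ be the elliptic curve of degree two and $\pi:S\to E'=S/E$ the quotient. On each fiber $E_y$ of $\pi$, the pencil $\big|L|_{E_y}\big|$ defines an involution. We get an involution $\iota$ of $S$ which preserves every member of $|L|$. Its fixed locus $R$ is \'etale of degree four over $E'$ and is a union of translates $R_1,\dots,R_r$ of an elliptic curve. The double cover $C\to E'$ ramifies in the $2n+2$ points of $C\cap R$. Each $R_i$ contains $m=(2n+2)/r$ of them, and $m\ge3$ by the uniqueness of $E$.

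Projecting a path to $E'$ and taking its full preimage in $C$ defines a map
$$\tau:H_1(R,C\cap R;\F_2)\longrightarrow\bar H .$$
It is compatible with monodromy and satisfies $\langle\tau a,\tau b\rangle\equiv|\partial a\cap\partial b|$. An \emph{arc} is the class of a path in $R$ joining two distinct points of $C\cap R$.
\end{para}

\begin{prop}\label{biell}
If $(S,L)$ is bielliptic, then $G$ is the full preimage in $\tSp(V)$ of the subgroup of $\Sp(\bar H)$ generated by the $T_{\tau a}$, where $a$ runs through all arcs.
\end{prop}

\begin{proof}
\emph{The vanishing cycles.} By Lemma \ref{disc} and the uniqueness of $E$, all exponents are $1$ or $2$. A curve of exponent $1$ has its node on $R$, where two points of $C\cap R$ collide. Modulo $2$ its vanishing cycle is $\tau a$ for an arc $a$, which we call a vanishing arc.

The curves of exponent $2$ are of the form $E_y+C''$. They fill an irreducible divisor, since $L-E$ is ample with $n-1$ sections. A vanishing cycle $\gamma$ of exponent $2$ is a lift of a loop in $E'$ around four branch points. The corresponding set $Q\subset C\cap R$ has $4/r<m$ points on each $R_i$, and $\langle\bar\gamma,\tau b\rangle\equiv|Q\cap\partial b|$.

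\emph{Every arc is a vanishing arc.} The pencil restricts to a simply branched cover $R_i\to\PP^1$. So the set $\mathsf A_i$ of vanishing arcs in $R_i$ spans $H_1(R_i,C\cap R_i;\F_2)$. If $a,b\in\mathsf A_i$ have exactly one common endpoint, the monodromy along $a$ sends $b$ to $a+b$. Thus any two points of $C\cap R_i$ are joined by an element of $\mathsf A_i$.

Suppose $a,a'\in\mathsf A_i$ have the same endpoints. Then $b+a+a'\in\mathsf A_i$ for every $b\in\mathsf A_i$ sharing exactly one endpoint with $a$. Repeating this with $b$ and $b+a+a'$, and using $m\ge3$, we see that $a+a'$ lies in the group
$$U=\{u\in H_1(R_i,\F_2)\mid\mathsf A_i+u=\mathsf A_i\}.$$
Modulo $U$ there is therefore one vanishing arc for each pair of points, and the three arcs of a triangle add up to zero. They span a space of dimension $m-1$. Hence $U=H_1(R_i,\F_2)$, as claimed. It follows that $G$ has the stated image in $\Sp(\bar H)$.

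\emph{$G$ contains $\tSp(V)[2]$.} We check the conditions of Lemma \ref{local} for $p=2$ and $j_0=1$. Condition (i) follows from \ref{pencils}(c) and Proposition \ref{ord}.

For (ii), take a smooth curve $C''$ of class $L-E$ and a fiber $E_y$ tangent to it. A translate of their sum lies in $|L|$ and has a tacnode. By \ref{pencils}(b) there are vanishing cycles $\delta,\delta'$ with pairing $1$. The elements $T_\delta^2,T_{\delta'}^2$ of $G$ generate a subgroup of finite index in $\operatorname{SL}(P)$, where $P=\Z\delta+\Z\delta'$. So $G$ contains a nontrivial power of $T_v$ for every nonzero $v\in P$. Now take a vanishing cycle $w\notin P$ and a nonzero $v\in P\cap w^\perp$.

For (iii), note that $\mathfrak g_j$ contains $\bar\delta\otimes\bar\delta$ for all $j\ge1$ and all vanishing cycles $\delta$. Let $\psi$ be a quadratic form on $\bar V$ which is zero on all $\bar\delta$, and let $\beta$ be its polar form. We must show $\psi=0$. Let $\gamma$ have exponent $2$, and let $a$ be an arc with exactly one endpoint in $Q$. Then $\bar\gamma+\tau a=T_{\tau a}\bar\gamma$ again comes from a vanishing cycle of exponent $2$, so $\beta(\bar\gamma,\tau a)=0$. Such arcs span $H_1(R,C\cap R;\F_2)$, because $Q$ meets each $C\cap R_i$ in a nonempty proper subset. The cycles of exponent $2$ are conjugate up to sign, so $\bar V=\operatorname{im}\tau+\F_2\bar\gamma$. Therefore every $\bar\gamma$ lies in the kernel of $\beta$, and the $\bar\gamma$ span $\bar V$. Hence $\psi$ is linear, and so it is zero.
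\end{proof}

\begin{rem}
For $n\ge4$ this group is strictly smaller than in the ordinary case. Indeed, the orbit of $\tau a$ in $\bar V/N$ has at most $\binom{2n+2}{2}$ elements. In the ordinary case it has at least $2^{2n-2}-1$ elements for odd $d$, and at least $2^{2n-5}-2^{n-3}$ for even $d$, where $n\ge7$.
\end{rem}

\begin{para}\textbf{The exceptional cases.}
If $L\equiv2\Theta$, take $\Theta$ symmetric and $L=\mathcal O(2\Theta)$, and put $\sigma=-1$ and $p=2$. For the surface in $E^3$, let $\sigma$ be the cyclic shift and $p=3$. There we choose $L$ so that $|L|$ defines the quotient map $S\to S/\mathfrak S_3=\PP^2$.

In both cases $\sigma$ preserves all members of $|L|$. The quotient $Y=S/\sigma$ is a K3 surface with $p^{2n-2}$ singular points of type $A_{p-1}$. The curve $C'=C/\sigma$ has genus $n$. Transfer identifies $H'=H_1(C',\Z)$ with a sublattice of finite index in $V$, so we may regard $G$ as a subgroup of $\Sp(H')$. All transvections below refer to the unimodular form on $H'$. Let $\eta\in H'$ be a vector whose class modulo $p$ is dual to the \'etale cover $C\to C'$.

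If $\Theta$ is reducible, then $Y$ is a double cover of $\PP^1\times\PP^1$ branched along four lines of each ruling. So $C'$ is hyperelliptic, with branch points $a_1,\dots,a_4,b_1,\dots,b_4$. We identify $H'/2H'$ with the even sets of branch points modulo the full set.
\end{para}

\begin{prop}\label{except}
In the exceptional cases $G\subset\Sp(H')$ is generated by
\begin{enumerate}
\item $\tSp(H')[3]$ and $T_\eta$, if $p=3$;
\item $\tSp(H')[4]$, $T_\eta$ and all $T_\eps^2$ with $\langle\eps,\eta\rangle$ odd, if $\Theta$ is irreducible;
\item $\tSp(H')[4]$, $T_\eta^2$ and all $T_\eps^2$ with $\bar\eps=\{a_i,b_j\}$, if $\Theta$ is reducible.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The generators.} The reducible curves in Lemma \ref{disc} are $\sum_i\{x_i=y\}$ in (i), sums of two translates of $\Theta$ in (ii), and cycles of four elliptic curves in (iii). A general one avoids the fixed points of $\sigma$, and $\sigma$ permutes its components freely. The monodromy on $H'$ is therefore $T_\gamma$ in (i) and (ii), and $T_\gamma^2$ in (iii). The cover $C\to C'$ is trivial off the vanishing cycles, so $\gamma\equiv\pm\eta\bmod p$.

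A curve with a single node has it at a fixed point of $\sigma$, and every member through a fixed point is singular. So the remaining components of the discriminant correspond to the singular points $y$ of $Y$. The monodromy is $T_{\eps}^p$, where $\eps=\eps_y$ generates the local fundamental group at $y$.

We have $\pi_1(Y_{\rm reg})=H_1(S,\Z)\rtimes\Z/p$, with abelianization $\F_p^{2n-2}\oplus\F_p$. The suitably oriented $\eps_y$ map bijectively onto the vectors with last coordinate $1$. Thus $H'/pH'$ surjects onto this abelianization. The kernel is a line, spanned by the class of $\gamma$. In (i) and (ii) we may apply $T_\gamma$, so the conjugates of the $\eps_y$ represent all classes with $\langle\eps,\eta\rangle\equiv1\bmod p$. In (iii) the classes are the sixteen sets $\{a_i,b_j\}$.

\emph{The congruence subgroup.} We apply Lemma \ref{local} to $H'$. Smoothing $Y$ as in \ref{pencils}(c) shows that $G^+$ is the monodromy group of the hyperplane sections of a general quartic surface if $p=2$, and of a general double sextic if $p=3$. These surfaces are simply connected, the discriminants are irreducible, and cuspidal members exist. So $G^+\supset\tSp(H')[2]$ by Theorem \ref{janssen}. For the double sextic, $G^+$ induces all permutations of the six branch points, so $G^+=\Sp(H')$. This gives condition (i) of the lemma.

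Choose two singular points $y,y'$ of $Y$, not on a common branch line in case (iii). A general member through both is reduced. Near it we find disjoint vanishing cycles $\eps_y$ and $\eps_{y'}$. They are independent modulo $p$, which gives condition (ii).

For $p=3$, a quadratic form which is zero on the affine hyperplane $\langle\eps,\eta\rangle=1$ is zero. So $\mathfrak g_j=\mathfrak s$ for all $j\ge1$. Hence $G\supset\tSp(H')[3]$, which proves (i).

For $p=2$ and $\langle\eps,\eps'\rangle$ odd, the commutator of $T_\eps^2$ and $T_{\eps'}^2$ has class $\eps\otimes\eps'+\eps'\otimes\eps$ in $\mathfrak g_2$. So $\mathfrak g_2$ contains $v\otimes v$ for $v=\bar\eps$ and for $v=\bar\eps+\bar\eps'$. In (ii) these are all nonzero vectors. In (iii) they include all two-element sets, hence a basis of the form $\{a_1,\ast\}$ together with its pairwise sums. So $\mathfrak g_2=\mathfrak s$. Squaring gives $\mathfrak g_j\subset\mathfrak g_{j+1}$ for $j\ge2$. Hence $G\supset\tSp(H')[4]$.

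\emph{The image modulo $4$.} The element $T_v^2$ modulo $4$ depends only on $\bar v$, which proves (iii). In (ii) write $\gamma=\eta+2x$. The class of $T_\gamma T_\eta^{-1}$ in $\mathfrak s$ is
$$\eta\otimes x+x\otimes\eta+\langle\eta,x\rangle\,\eta\otimes\eta .$$
This is linear in $x$. For $x=\eps$ it equals $(\eps+\eta)\otimes(\eps+\eta)+\eps\otimes\eps$, and the $\bar\eps$ span $H'/2H'$. So modulo $4$ each $T_\gamma$ differs from $T_\eta$ by a product of elements $T_\eps^2$. This proves (ii).
\end{proof}

\section{Monodromy groups of generalized Kummer fibrations}\label{final}

\begin{theo}\label{main}
Let $f:X\to\PP^n$ be a Lagrangian fibration of generalized Kummer type, and let $(S,L)$ be the surface of Theorem \ref{fibers}. If $(S,L)$ is ordinary, bielliptic or exceptional, then $G(f)$ is the congruence subgroup of Proposition \ref{ord}, \ref{biell} or \ref{except}, respectively. If $(S,L)$ is split, then $f$ is isotrivial and $G(f)\cong\mathfrak S_{n+1}$.

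The surface is ordinary if $\NS(X)\cap\lambda^\perp=\Z\lambda$ and $(n,d)\neq(3,2)$.
\end{theo}

\begin{proof}
A monodromy group does not change when the base is replaced by a dense Zariski open subset. By Theorem \ref{fibers}, $G(f)$ is therefore the monodromy group $G$ of $|L|$. This proves the first statement.

In the split case $S=E\times E'$ with the product polarization of type $(1,n+1)$ \cite[\S10.4]{BL}. A general member of $|L|$ consists of a fixed copy of $E'$ and $n+1$ translates of $E$, indexed by a divisor in a complete linear system on $E'$. Hence $K(C)$ is the kernel of the sum map $E^{n+1}\to E$. The monodromy is the full group of permutations of the factors.

Finally, a Hodge class in $\lambda^\perp/\Z\lambda$ lifts to a Hodge class in $\lambda^\perp$. So $\NS(X)\cap\lambda^\perp=\Z\lambda$ implies $\rho(S)=1$, by the Hodge isometry in Theorem \ref{fibers}. Then $S$ contains no elliptic curve, and it is ordinary unless $L$ has type $(2,2)$.
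\end{proof}

\end{document}
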